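# Prescribing all compact nodal components of entire solutions of the Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma\subset\mathbb R^d$ be any compact hypersurface, whose components may be knotted, linked and nested. For $d\ge3$ we construct a bounded entire solution of $\Delta u+u-u^3=0$ whose whole zero set consists of an ambient-isotopic copy of $\Sigma$ and exactly one further component, which is noncompact. Such a component is unavoidable. For $d=2$ we realize any finite family of disjoint closed curves as the exact zero set in a topological disc. In every dimension $d\geq 2$ the solutions decay at the optimal rate $|x|^{-(d-1)/2}$.

## 1. Introduction

We study bounded entire solutions of
$$\Delta u+u-u^3=0\qquad\text{in }\mathbb R^d. \tag{AC}$$
A *compact hypersurface* is smooth, embedded, nonempty and without boundary. It need not be connected. A zero of a function is *regular* if the gradient does not vanish there. We put $\kappa=(d-1)/2$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $L=\Delta+1$.

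### Previous results

Enciso and Peralta-Salas [1] proved that every connected compact hypersurface is, after a dilation and an arbitrarily small deformation, a component of the zero set of a bounded solution of (AC). The 2015 preprint treats $d\ge4$ and gives $|u|\le C\langle x\rangle^{-\kappa}$. The published version extends the realization theorem to $d=3$. Several components are allowed if they lie in disjoint contractible sets, which excludes linking and nesting. The rest of the zero set is not controlled.

For the linear equation $Lw=0$, Canzani and Sarnak [2] realized every diffeomorphism type of a single component and, separately, every nesting tree. The planar nesting theorem is due to Sarnak and Wigman [3]. Eremenko, Jakobson and Nadirashvili [4] found a planar solution with just two nodal domains.

Small solutions of nonlinear Helmholtz equations are constructed in [5, 6]. Those results do not cover the constant-coefficient cubic term in the plane, where it is long range.

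### New results

**Theorem 1.** *Let $d\ge2$, and let $\Sigma$ be a compact hypersurface in the interior of a closed ball $B\subset\mathbb R^d$. There are a smooth solution $u$ of (AC) and an orientation-preserving diffeomorphism $\Phi$ of $\mathbb R^d$ such that:*

*(a) $|u(x)|\le C\langle x\rangle^{-\kappa}$.*

*(b) $u^{-1}(0)\cap\Phi(B)=\Phi(\Sigma)$, and these zeros are regular.*

*(c) If $d\ge3$, all zeros of $u$ are regular and*
$$u^{-1}(0)=\Phi(\Sigma)\sqcup\Gamma,$$
*where $\Gamma$ is a single connected noncompact hypersurface.*

Orientation-preserving diffeomorphisms of $\mathbb R^d$ are isotopic to the identity. Regularity of the zeros makes $\Phi(\Sigma)$ structurally stable in the sense of [1]. For connected $\Sigma$ we also keep the geometric control of [1].

**Theorem 2.** *Let $d\ge2$, let $\Sigma$ be a connected compact hypersurface, and let $\epsilon>0$ and $k\geq1$. There are $\lambda>0$, a diffeomorphism $\Phi_1$ with $\|\Phi_1-\mathrm{id}\|_{C^k}<\epsilon$, and a solution of (AC) with $|u|\le C\langle x\rangle^{-\kappa}$, such that $\Phi_1(\lambda\Sigma)$ is a regular component of $u^{-1}(0)$. If $d\ge3$, the zero set has exactly one other component, which is regular and noncompact.*

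To our knowledge, the following points are new.

* For $d\ge3$, *all* compact nodal components are prescribed, and the total number of components is the least possible.
* There is no restriction on linking or nesting.
* The plane is covered, and the optimal pointwise decay holds for $d=2,3$ as well.

Our proofs also apply to $Lw=0$, and strengthen the realization theorems of [2] for $d\ge3$. Section 7 shows that $\Gamma$ cannot be omitted and that $\kappa$ cannot be increased. For $d=2$ we make no claim about the zeros outside $\Phi(B)$.

Both theorems rest on the following extension result.

**Theorem 3.** *Let $d\ge2$, and let $K\subset\mathbb R^d$ be the closure of a smooth bounded open set, with $\mathbb R^d\setminus K$ connected. Suppose that $L\psi=0$ near $K$ and $\psi>0$ on $\partial K$. Given $\epsilon>0$, for every sufficiently small $\delta>0$ there is a solution of (AC) with*
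$$|u|\le C\langle x\rangle^{-\kappa},\qquad \|u/\delta-\psi\|_{C^1(K)}<\epsilon .$$
*If $d\ge3$, one can also arrange that all zeros of $u$ are regular and that $u^{-1}(0)\setminus K$ is closed, connected and unbounded.*

The reduction to the Helmholtz equation follows [1]. Resolving the crossings of a singular nodal set by a perturbation is an idea used in [2, 3, 4, 7].

### Notation

Write $x=r\omega$ with $\omega\in\mathbb S=\mathbb S^{d-1}$, and put $\alpha=(d-2)/2$. Let $\mathcal W$ be the space of finite real linear combinations of the functions $r^{-\alpha}J_{l+\alpha}(r)Y_l(\omega)$, where $Y_l$ is a spherical harmonic of degree $l$. If $w\in\mathcal W$, then $Lw=0$, and $r^\kappa w$ is bounded on $[1,\infty)\times\mathbb S$ together with all its $(r,\omega)$-derivatives. Norms on such cylinders refer to the product metric.

We repeatedly use a standard fact.

**Isotopy principle.** Let $O$ be bounded and open, and let $F_t$, $0\le t\le1$, be a smooth family of functions with no zeros on $\partial O$ and only regular zeros in $O$. Then an isotopy compactly supported in $O$ carries $F_0^{-1}(0)\cap O$ to $F_1^{-1}(0)\cap O$.

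It is obtained by integrating a cutoff of $-\partial_tF_t\,\nabla F_t/|\nabla F_t|^2$. If $F_0$ is fixed, $F_1-F_0$ is $C^{k+1}$-small and the homotopy is linear, the isotopy is $C^k$-close to the identity.

## 2. From Helmholtz to Allen–Cahn in every dimension

**Proposition 4.** *Let $d\ge2$ and $w\in\mathcal W$. There is $M$ such that, for all small $\mu>0$, the equation $LU=\mu U^3$ has a smooth entire solution with $|U|\le M\langle x\rangle^{-\kappa}$, and $U\to w$ in $C^\infty_{\rm loc}$ as $\mu\to0$. If $d\ge3$, then also*
$$\|r^\kappa(U-w)\|_{C^1([1,\infty)\times\mathbb S)}\le C\mu .$$

Note that $u=\sqrt\mu\,U$ solves (AC). As in long-range scattering theory [8], we let a high norm grow and recover the sharp pointwise bound from an ODE.

**Proof.** *Step 1: a right inverse of $L$.* For $\phi\in C_c^\infty$, integration by parts gives the Rellich identity
$$\int L\phi\,(x\cdot\nabla\phi+\kappa\phi)=-\tfrac12\int(|\nabla\phi|^2+\phi^2).$$
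Hence $\|\phi\|_2\le C\|\langle x\rangle L\phi\|_2$. For $F\in L^2$, the functional $\langle x\rangle L\phi\mapsto\int F\phi$ is therefore well defined and bounded. Let $g$ be its Riesz representative in the $L^2$-closure of $\langle x\rangle LC_c^\infty$, and set $TF=\langle x\rangle g$. Then
$$LTF=F,\qquad \|\langle x\rangle^{-1}TF\|_2\le C\|F\|_2 .$$

By uniqueness of $g$, the linear map $T$ commutes with $O(d)$. It therefore commutes with the projections onto spherical harmonics of each degree. Fix an integer $s>\kappa+3$, so that $H^s(\mathbb S)\subset C^3(\mathbb S)$, and let $X=L^2(r^{d-1}dr;H^s(\mathbb S))$. We obtain
$$\|\langle x\rangle^{-1}TF\|_X\le C\|F\|_X .$$

*Step 2: a truncated equation.* Let $M$ be a constant, to be chosen in terms of $w$ alone. Define
$$m_U(r)=\langle r\rangle^\kappa\sup_\omega|U(r\omega)|,\qquad N(U)=\min\{1,M^2/m_U(r)^2\}\,U^3 .$$
The product estimate $\|v^3\|_{H^s}\le C\|v\|_\infty^2\|v\|_{H^s}$ on $\mathbb S$, together with $2\kappa\ge1$, gives
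$$\|N(U)\|_X\le CM^2\|\langle x\rangle^{-1}U\|_X .$$
Since $\langle x\rangle^{-1}w\in X$, the map $F\mapsto N(w+\mu TF)$ preserves a fixed closed ball of $X$ for all small $\mu$.

This ball is compact and metrizable in the weak topology. To check weak continuity, let $F_n\rightharpoonup F$. The functions $U_n=w+\mu TF_n$ are bounded in $H^2_{\rm loc}$, so they converge in $L^2_{\rm loc}$ to $U=w+\mu TF$. By interpolation with the angular $H^s$ bound, they converge in $L^2_{\rm loc}(r^{d-1}dr;L^\infty(\mathbb S))$. Thus every subsequence has a further subsequence along which $N(U_n)\to N(U)$ almost everywhere. Being bounded in $X$, the sequence $N(U_n)$ converges weakly to $N(U)$.

The Schauder–Tychonoff theorem now gives $U$ with
$$LU=\mu N(U),\qquad \|\langle x\rangle^{-1}(U-w)\|_X\le C_M\mu. \tag{1}$$
Since $|N(U)|\le M^2|U|$, interior $W^{2,p}$ estimates give $U-w=O(\mu)$ in $C^1_{\rm loc}$.

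*Step 3: the truncation is inactive.* Put $v=r^\kappa U$, $v_0=r^\kappa w$ and $A=\Delta_{\mathbb S}-\kappa(\kappa-1)$. By (1) and Cauchy–Schwarz,
$$\int_1^\infty r^{-2}\|v-v_0\|_{H^s}\,dr\le C_M\mu. \tag{2}$$
Hence there is $C_0$, depending on $w$ but not on $M$, which bounds each of
$$\sup_{B_1}|U|,\qquad \sup_{r=1}(v^2+v_r^2)^{1/2},\qquad \int_1^\infty r^{-2}\|Av\|_\infty\,dr$$
once $\mu$ is small in terms of $w$ and $M$. Choose $M=2^\kappa(3C_0+1)$, and require also $\mu M^4\le1$.

The function $m_U$ is continuous, and $m_U<M$ on $[0,1]$. Suppose it first equals $M$ at $r_*>1$. For $1\le r<r_*$ the equation is untruncated, so $v$ is smooth and
$$v_{rr}+v=-r^{-2}Av+\mu r^{-2\kappa}v^3. \tag{3}$$
Consequently
$$\partial_r\Big(v_r^2+v^2-\tfrac\mu2r^{-2\kappa}v^4\Big)=-2r^{-2}v_r\,Av+\kappa\mu r^{-2\kappa-1}v^4 .$$
Let $e$ be the maximum of $(v^2+v_r^2)^{1/2}$ on $[1,r_*]\times\mathbb S$. Integrating and using $|v|\le M$, we find
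$$e^2\le C_0^2+2C_0e+\mu M^4 .$$
So $e\le3C_0+1$ and $m_U(r_*)\le2^{\kappa/2}e<M$, a contradiction. Thus $m_U<M$ everywhere and $LU=\mu U^3$. Elliptic estimates give $U-w=O(\mu)$ in $C^k_{\rm loc}$ for every $k$.

*Step 4: the estimate for $d\ge3$.* By (3), $z=v-v_0$ satisfies
$$z_{rr}+z=-r^{-2}Az+\mu r^{-2\kappa}v^3 .$$
Now $2\kappa\ge2$ and $\|v^3\|_{C^1(\mathbb S)}\le CM^2\|v\|_{H^s}$. By (2), the right side is $O(\mu)$ in $L^1([1,\infty);C^1(\mathbb S))$. The Cauchy data at $r=1$ are also $O(\mu)$. Duhamel's formula bounds $z$, $z_r$ and $\nabla_\omega z$ by $C\mu$. ∎

## 3. An approximation lemma

The next lemma combines the Runge theorem of [1] with the null-set approximation theorem of [2]. The proof is the same duality argument.

**Lemma 5.** *Let $E\subset\mathbb R^d$ be compact with connected complement. Let $h\in C_c^\infty(\mathbb R^d)$ satisfy $Lh=0$ Lebesgue-almost everywhere on $E$. Then for every $\epsilon>0$ there is $w\in\mathcal W$ with $|w-h|+|\nabla w-\nabla h|<\epsilon$ on $E$.*

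**Proof.** Let $m=m_0-\sum_j\partial_jm_j$ annihilate $\mathcal W$, where the $m_j$ are finite signed measures on $E$. By Hahn–Banach it suffices to show that $\langle m,h\rangle=0$.

Let $G$ be a real radial fundamental solution of $L$. Both $G$ and $\nabla G$ are locally integrable, so $G*m\in L^1_{\rm loc}$. For large $|y|$, the function $G(y-\cdot)$ solves the Helmholtz equation in a ball containing $E$. The partial sums of its spherical harmonic expansion belong to $\mathcal W$ and converge in $C^1$ near $E$. Thus $G*m(y)=0$. By analyticity, $G*m$ vanishes on $\mathbb R^d\setminus E$. Therefore $\langle m,h\rangle=\int_E(G*m)\,Lh=0$. ∎

## 4. Realizing an arbitrary configuration in a ball

**Proposition 6.** *Let $d\ge2$, and let $\Sigma$ be a compact hypersurface in the interior of a closed ball $B$. There are an entire solution of $L\psi=0$ and an orientation-preserving diffeomorphism $\Phi$ of $\mathbb R^d$ such that the zeros of $\psi$ in $\Phi(B)$ are regular and form exactly $\Phi(\Sigma\cup\partial B)$.*

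For $d=2$ this is known. By [3] and [2, Theorem 2], every finite rooted tree is the nesting tree of the nodal domains enclosed by a closed nodal curve of some entire Helmholtz solution with regular zeros. By the Schoenflies theorem, that tree determines the configuration of curves up to an orientation-preserving diffeomorphism.

For the rest of this section let $d\ge3$. We prescribe signs at the vertices of a triangulation, in the spirit of Viro's patchworking, and then remove the unwanted components.

### 4.1. An eigenfunction whose nodal domains are simplices

By the Vandermonde formula,
$$w_0(x):=\det(\sin jx_i)_{i,j=1}^d=c\prod_i\sin x_i\prod_{i<j}\sin\frac{x_i+x_j}2\,\sin\frac{x_i-x_j}2,\qquad c\neq0 .$$
This function solves $\Delta w_0+k_0^2w_0=0$, where $k_0^2=1^2+\dots+d^2$. By scaling, it suffices to prove Proposition 6 for $\Delta+k_0^2$.

The function $w_0$ vanishes to first order on the *walls* $x_i\in\pi\mathbb Z$ and $x_i\pm x_j\in2\pi\mathbb Z$. These form the Coxeter triangulation of type $\widetilde C_d$ [9, Ch. 4]. A *cell* is a closed $d$-simplex of this triangulation, and a *face* is a relatively open simplex of any dimension. The *sign* of a cell is the sign of $w_0$ in its interior. Let $Z$ be the union of the faces of dimension at most $d-2$. It is the set of singular zeros of $w_0$.

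If a $(d-2)$-face lies on exactly two walls, it belongs to four cells. Call two of these four *opposite* if they have the same sign. We claim:

**(C)** *Any two cells of the same sign are joined by a chain of successively opposite cells.*

The cells are the images of $Q_0=\{0\le x_1\le\dots\le x_d\le\pi\}$ under the group generated by the reflections $s_0,\dots,s_d$ in its walls
$$x_1=0,\quad x_1=x_2,\quad\dots,\quad x_{d-1}=x_d,\quad x_d=\pi .$$
Each $s_i$ reverses the sign of $w_0$. If $|i-j|\ge2$, then $\gamma Q_0$ and $\gamma s_is_jQ_0$ are opposite for every group element $\gamma$. Since $d\ge3$, the graph on $\{0,\dots,d\}$ with edges $|i-j|\ge2$ is connected. These products therefore generate all words of even length, which proves (C).

Call a smooth function $h$ *transverse at $x$* if $h(x)\ne0$, or if its differential along the face containing $x$ is nonzero.

**Lemma 7.** *Let $E$ be compact, and let $h_t$, $0\le t\le1$, be a smooth family that is transverse at every point of $Z\cap E$. Then, for all small $\epsilon>0$ and all $t$, the zeros of $w_0+\epsilon h_t$ in $E$ are regular.*

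**Proof.** Otherwise there are singular zeros $x_n\to x$, with $\epsilon_n\to0$ and $t_n\to t$. Then $x\in Z\cap E$. Take linear coordinates $(y,z)$ centred at $x$, with $z$ along the face of $x$ and $y$ normal to it. Locally $w_0=a\,p(y)$, where $a$ is smooth and nonvanishing and $p$ is homogeneous of degree $m\ge2$.

Put $g_n=h_{t_n}/a$. The function $p+\epsilon_ng_n$ has a singular zero at $x_n$. By Euler's identity,
$$\nabla_zg_n(x_n)=0,\qquad m\,g_n(x_n)=y_n\cdot\nabla_yg_n(x_n)\to0 .$$
So $h_t$ is not transverse at $x$, a contradiction. ∎

### 4.2. A defining function adapted to the triangulation

Put $\Sigma'=\Sigma\cup\partial B$. By Jordan–Brouwer separation, $\Sigma'$ is the regular zero set of a smooth function $f$ equal to $-1$ near infinity. Let $f_\lambda=\lambda f(\cdot/\lambda)$. Let $g$ be the piecewise affine interpolant of its vertex values, after replacing any zero value by $1/\lambda$. Let $g_\eta$ be a mollification of $g$ at scale $\eta\le1$.

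Since $|\nabla^2f_\lambda|\le C/\lambda$,
$$|g_\eta-f_\lambda|\le C,\qquad|\nabla g_\eta-\nabla f_\lambda|\le C/\lambda .$$
For large $\lambda$, the gradient of $f_\lambda$ is bounded away from zero on $\{|f_\lambda|\le C\}$, uniformly in $\lambda$. The linear homotopy then shows that $g_\eta^{-1}(0)$ is ambient isotopic to $\Sigma'$. Fix such a $\lambda$.

Call a cell *mixed* if $g$ changes sign on it, and *pure* otherwise. There are finitely many mixed cells. Let $m>0$ be the minimum of $|g|$ over the vertices, and take $\eta$ so small that $|g_\eta-g|<m/4$. Set $h=\chi(g_\eta)$, where $\chi$ is smooth, odd and nondecreasing, with $\chi'(0)>0$ and $\chi=1$ on $[m/2,\infty)$. Then $h^{-1}(0)=g_\eta^{-1}(0)$, and $h=\pm1$ near each pure cell.

For small $\eta$ we also have:

**(T)** *At each zero $x$ of $h$ there is a vector $\tau$, tangent to the face of $x$, with $\tau\cdot\nabla h(x)>0$ and $\tau\cdot\nabla(g|_Q)>0$ for every cell $Q\ni x$.*

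Indeed, the compact set $g^{-1}(0)$ is covered by the open stars of edges $[v_-,v_+]$ with $g(v_-)<0<g(v_+)$. On such a star, $\tau=v_+-v_-$ is tangent to every face, and $\tau\cdot\nabla g=g(v_+)-g(v_-)>0$. By the Lebesgue number lemma, for small $\eta$ the $\eta$-ball about any zero of $g_\eta$ lies in one such star. This proves (T).

### 4.3. The zeros in the mixed cells

Let $O_*$ be the complement of the union of the pure cells. It is bounded and open.

**Lemma 8.** *For small $\epsilon>0$, an isotopy compactly supported in $O_*$ carries $h^{-1}(0)$ to $(w_0+\epsilon h)^{-1}(0)\cap O_*$.*

**Proof.** We construct $\widetilde w=e^\vartheta w_0$, with $\vartheta\ge0$ compactly supported in the interiors of the mixed cells, such that
$$F_t=(1-t)\widetilde w+th,\qquad 0<t\le1,$$
has only regular zeros in $O_*$. This suffices, for two reasons. First, $F_t=\pm t$ on $\partial O_*$. Second, for small $\epsilon$ neither $\widetilde w+\epsilon h$ nor $w_0+\epsilon h$ vanishes on $\operatorname{supp}\vartheta$, so they have the same zeros.

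A zero of $F_t$ on a wall is a zero of $h$, and it is regular by (T). It remains to treat the interior of a mixed cell $Q$. Assume that $Q$ is positive; otherwise change the signs of $w_0,g,h$. The zeros of $F_t$ in $Q$ then lie in the compact set $N=Q\cap\{h\le0\}$.

Let $\ell$ be the affine function $g|_Q$. We have $\ell<m/4$ on $N$. Choose an interior point $p$ of $Q$ with $\ell(p)>m/4$. There is a continuous vector field $Y$ on $N$ such that

* $Y\ell>0$;
* $Yh>0$ wherever $h=0$;
* $x+cY(x)$ is interior to $Q$ for small $c>0$.

At a point with $h<0$, the vector $p-x$ has these properties. At a point with $h=0$, so does $\tau+c'(p-x)$ for small $c'>0$. The conditions are open and convex, so a partition of unity gives $Y$.

Choose $\Lambda>0$ with $Yh+\Lambda|h|>0$ on $N$. Near $x_0\in N\cap\partial Q$, write $w_0$ as a positive smooth function times a product of affine functions $\ell_j$ that vanish at $x_0$ and are positive inside $Q$. The third property gives $Y\ell_j(x_0)>0$. Hence
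$$Y\log w_0=\sum_j Y\ell_j/\ell_j+O(1)\longrightarrow+\infty\qquad\text{as }x\to x_0 .$$
So there is $c_0>0$ such that $Y\log w_0\ge\Lambda$ on $N\cap\{0<w_0\le2c_0\}$.

Let $\zeta$ be smooth and nondecreasing, equal to $0$ below $c_0$ and to $1$ above $2c_0$. On $Q$ put
$$\vartheta=A\,\zeta(w_0)\,\big(\ell-\min_Q\ell\big).$$
On $N$ we have $Yw_0>0$ wherever $\zeta'(w_0)\ne0$, so $Y\vartheta\ge A\zeta(w_0)Y\ell$. For a large constant $A$, it follows that $Y\log\widetilde w\ge\Lambda$ on $N\setminus\partial Q$. At an interior zero of $F_t$ we have $(1-t)\widetilde w=t|h|$, and therefore
$$YF_t\ge t(\Lambda|h|+Yh)>0.\qquad∎$$

### 4.4. Removing the unwanted spheres

Call a pure cell a *bubble* if its sign differs from that of $h$. The function $w_0+\epsilon h$ has no zeros in the other pure cells. In a bubble, its zero set is $\{|w_0|=\epsilon\}$. For small $\epsilon$ this is a sphere bounding a smooth ball, because $\log|w_0|$ is strictly concave in each cell.

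Let $D$ be the image of $B$ under the isotopy of §4.2. Each pure cell lies in $D$ or misses it. Let $O\supset D$ be the complement of the union of the pure cells that miss $D$. It is bounded and open.

A cell opposite to a bubble in $D$ is either mixed or another bubble in $D$. By (C), each of the finitely many bubbles in $D$ is therefore joined by a chain to a mixed cell. Order these bubbles $Q_1,\dots,Q_n$ by the length of a shortest such chain. Then $Q_i$ is opposite, across a face $\sigma_i$, to a cell $Q_i'$ that is mixed or is an earlier $Q_j$.

Choose distinct points $p_i\in\sigma_i$. Near $p_i$, the function $h$ is constant, and there are smooth coordinates $(y_1,y_2,z)$ centred at $p_i$ with $w_0=y_1y_2$. In these coordinates choose bump functions
$$b_i=\beta(y)\,\gamma(|z|^2)$$
with small disjoint supports. Here $0\le\beta,\gamma\le1$, with $\beta=1$ near $0$, $\gamma(0)=1$, and $\gamma'<0$ wherever $\gamma>0$. Put
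$$h_i=h\Big(1-2\sum_{j\le i}b_j\Big),\qquad O_i=O\setminus(Q_{i+1}\cup\dots\cup Q_n).$$
All four cells around $\sigma_i$ meet $D$, and the two other than $Q_i,Q_i'$ are not bubbles. Hence $\operatorname{supp}b_i\subset O_i$.

**Claim.** *For small $\epsilon>0$ and $0\le i\le n$, an isotopy compactly supported in $O_i$ carries $h^{-1}(0)$ to $(w_0+\epsilon h_i)^{-1}(0)\cap O_i$.*

The case $i=0$ follows from Lemma 8. For the induction step, suppose that $h=1$ on $Q_i$; the other case is symmetric. Consider
$$F_t=w_0+\epsilon(h_{i-1}-2tb_i),\qquad 0\le t\le1 .$$
This family does not vanish on $\partial O_i$. The zeros of $F_0$ in $O_i$ are its zeros in $O_{i-1}$ together with the sphere in $Q_i$.

The function $h_{i-1}-2tb_i$ is transverse on $Z\setminus\{p_i\}$. By Lemma 7, $F_t$ has no singular zeros in $\overline O$ outside a fixed small neighbourhood of $p_i$. In that neighbourhood,
$$F_t=y_1y_2+\epsilon\big(1-2t\gamma(|z|^2)\big).$$
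The only singular zero is $p_i$, at $t=\frac12$. It is nondegenerate of index one, and $\partial_tF_t<0$ there. So, as $t$ crosses $\frac12$, a $1$-handle is attached to $\{F_t\le0\}$. Its core runs along $y_1=-y_2$, $z=0$, from $Q_i$ to $Q_i'$.

For $t<\frac12$ we have $F_t>0$ on $\partial Q_i$. Thus $\{F_t\le0\}\cap Q_i$ is a component of $\{F_t\le 0\}$, and it is a smooth ball by the isotopy principle. Exactly one foot of the handle lies on this ball. The ball and the handle are therefore a cancelling pair of handles of indices $0$ and $1$ [10, §5]. Their union is a ball attached to the rest along a boundary disc, and an isotopy supported near it pushes it into a collar.

Consequently, up to an isotopy in $O_i$, passing from $F_0$ to $F_1$ just deletes the sphere in $Q_i$. This proves the claim.

### 4.5. Making the perturbation an eigenfunction

We first choose a region on whose boundary no zeros can appear. Split each negative cell into the cones from its barycentre over its facets, and attach each cone to the positive cell across that facet. This tiles $\mathbb R^d$. On the boundaries of the tiles $w_0\le0$, with equality only on $Z$. Let $O'$ be the interior of a finite union of tiles, so large that $\overline O\subset O'$ and $h_n=-1$ on $\partial O'$.

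The set $E=Z\cap\overline{O'}$ is a null set. Its complement is connected, since $Z$ has codimension two. By Lemma 5, rescaled and applied to a cutoff of $h_n$, there is an entire solution $\widetilde h$ of $(\Delta+k_0^2)\widetilde h=0$ whose $1$-jet on $E$ is as close as we wish to that of $h_n$. Neither function depends on $\epsilon$.

On the closure of each face in $Z$, the function $h_n$ and its differential along that face have no common zero. Only finitely many faces meet $E$. We may therefore assume that $h^t=(1-t)h_n+t\widetilde h$ is transverse on $E$ and negative on $Z\cap\partial O'$, for all $t\in[0,1]$.

Now take $\epsilon$ small. Then $w_0+\epsilon h^t<0$ on $\partial O'$, and its zeros in $O'$ are regular by Lemma 7. The isotopy principle and the claim for $i=n$ give a diffeomorphism $\Psi$, isotopic to the identity, with
$$(w_0+\epsilon\widetilde h)^{-1}(0)\cap\Psi(D)=\Psi(h^{-1}(0)).$$
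Since $(D,h^{-1}(0))$ is ambient isotopic to $(B,\Sigma\cup\partial B)$, Proposition 6 follows. ∎

## 5. Controlling the nodal set near infinity

We next construct waves that are negligible in one ball and impose exactly two nodal domains outside a slightly larger one.

**Proposition 9.** *Let $d\ge3$, $1\le R_0<R_1$, $A>0$ and $\epsilon>0$. Put $\mathcal C=[R_1,\infty)\times\mathbb S$. There is $H\in\mathcal W$ such that:*

*(i) $\|H\|_{C^1(\overline B_{R_0})}<\epsilon$, and $H(re_d)\ge0$ for $0\le r\le R_1$.*

*(ii) For every smooth $v$ with $\|r^\kappa v\|_{C^1(\mathcal C)}\le A$, the zeros of $H+v$ in $|x|\ge R_1$ are regular, and both sets $\{|x|\ge R_1,\ \pm(H+v)>0\}$ are connected and unbounded.*

**Proof.** Let $l$ be large and even, and put $\nu=l+\alpha$. Constants $c,C$ are independent of $l$. The special-function identities used below are in [11, §4.7] and [12, §§3.2, 15.41].

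*Step 1: two spherical harmonics.* Write $\omega=(\xi\sin\theta,\cos\theta)$ with $\xi\in\mathbb S^{d-2}$. In terms of Gegenbauer polynomials, define
$$P(\theta)=\frac{C_l^\alpha(\cos\theta)}{|C_l^\alpha(0)|},\qquad q(\theta)=(l+2\alpha)\sin\theta\,P(\theta)-\cos\theta\,P'(\theta).$$
Then $P$ is a spherical harmonic of degree $l$, with $P(0)>0$ and $l$ simple zeros in $(0,\pi)$. The identity
$$(C_{l+1}^\alpha)'(t)=t(C_l^\alpha)'(t)+(l+2\alpha)C_l^\alpha(t)$$
shows that $\xi_1q(\theta)$ is a multiple of $(x_1\partial_d-x_d\partial_1)C_{l+1}^\alpha(\omega_d)$. It is thus a spherical harmonic of degree $l+1$.

We have $|C_l^\alpha(0)|=\binom{l/2+\alpha-1}{l/2}$ and $\max_{[-1,1]}|C_l^\alpha|=\binom{l+2\alpha-1}{l}$. So, by Bernstein's inequality, both harmonics have $C^1$ norm at most $l^C$. Put $P^*=l^{-C_1}\xi_1q(\theta)$, with $C_1$ fixed so that $|P^*|+|\nabla P^*|\le\frac12$.

With $\Lambda=l(l+2\alpha)$, the equation $P''+2\alpha\cot\theta\,P'+\Lambda P=0$ shows that $P^2+P'^2/\Lambda$ is smallest at $\theta=\pi/2$. Hence
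$$P^2+P'^2/\Lambda\ge1. \tag{4}$$

Define $G(\varphi,\omega)=P\cos\varphi+P^*\sin\varphi$. We claim that
$$|G|+|\partial_\varphi G|+|\nabla_\omega G|\ge l^{-C}. \tag{5}$$
Since $G^2+(\partial_\varphi G)^2=P^2+(P^*)^2$, we need only consider points with $|P|,|P^*|\le l^{-N}$, for a large fixed $N$. At such a point $|P'|\ge1$ by (4); in particular it is not a pole. Also $|\cos\theta|\ge l^{-C}$, because $|P(\pi/2)|=1$ and $|P'|\le l^C$ everywhere. For $N$ large, it follows that $|q|\ge l^{-C}$ with $C$ independent of $N$, and then that $|\xi_1|\le\frac12$.

In the unit direction tangent to $\{\theta=\text{const}\}$ along which $\xi_1$ increases fastest, $P$ has derivative zero, while $P^*$ has derivative of modulus at least $l^{-C}$. In this direction and $\partial_\theta$, the Jacobian of $(P,P^*)$ therefore has determinant of modulus at least $l^{-C}$, and entries at most $l^C$. Its least singular value is at least $l^{-C}$, for a larger $C$. This proves (5). It also shows that $q\ne0$ at the zeros of $P$.

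*Step 2: the model has two nodal domains.* Let $0<\varphi_0<\pi/2$. We show that $\{G>0\}\cap([\varphi_0,\infty)\times\mathbb S)$ is connected. Its projection to the $(\varphi,\theta)$ half-strip is an open map. The nonempty fibres are spherical caps, whole spheres or poles, and these are connected because $d\ge3$. So it suffices to show that the image
$$I=\{P(\theta)\cos\varphi+l^{-C_1}|q(\theta)\sin\varphi|>0\}$$
is connected.

The lines $\cos\varphi=0$ and $P(\theta)=0$ cut the half-strip into a chessboard. The set $I$ contains the rectangles where $P\cos\varphi>0$. It also contains all crossings of these lines, since $q\ne0$ there. These rectangles and crossings form a connected unbounded set $I_0$.

At any other point of $I$ we have $P\cos\varphi\le0$. Moving $\varphi$ to a nearest zero of the cosine decreases neither term in the definition of $I$, and ends at a point of $I\cap\overline{I_0}$. So $I$ is connected and unbounded. The same argument applies to $-G$.

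*Step 3: the radial factors.* The functions $J_\nu$ and $J_{\nu+1}$ have no common positive zero. Write
$$\sqrt r\,(J_\nu+iJ_{\nu+1})=a(r)e^{i\varphi(r)},\qquad a>0,\quad\varphi(0+)=0 .$$
Let $j_k$ be the positive zeros of $J_\nu$. The ratio $t=J_{\nu+1}/J_\nu$ satisfies
$$t=\sum_k\frac{2r}{j_k^2-r^2},\qquad t'=1+t^2-\frac{2\nu+1}{r}\,t .$$
Differentiating the series gives $t'\ge|t|/r$. Hence $1+t^2\le(2\nu+2)t'$. The recurrence relations also give $(a^2)'=(2\nu+1)(J_\nu^2-J_{\nu+1}^2)$. Therefore
$$\varphi'\ge\frac1{2\nu+2},\qquad\frac{|a'|}{a}\le\frac{2\nu+1}{2r}. \tag{6}$$

To bound $a$ from below, put $y=\sqrt rJ_\nu$ and $\mathcal E=y'^2+\big(1-(\nu^2-\frac14)r^{-2}\big)y^2$. Bessel's equation gives
$$\mathcal E(0+)=0,\qquad\mathcal E'=2(\nu^2-\tfrac14)r^{-2}J_\nu^2 .$$
For $r\ge1$ we have $\mathcal E\le C\nu^2a^2$, because $y'=(\nu+\frac12)y/r-\sqrt rJ_{\nu+1}$. Thus
$$a(r)^2\ge c\int_0^{R_1}s^{-2}J_\nu(s)^2\,ds\qquad(r\ge R_1).$$

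Let $R=(R_0+R_1)/2$ and $c_\nu=\Gamma(\nu+1)(2/R)^\nu$. The power series of $J_\nu$ gives $c_\nu J_\nu(s)=(1+o(1))(s/R)^\nu$, uniformly on $(0,R_1]$. Hence
$$c_\nu a(r)\ge c\,\nu^{-1/2}(R_1/R)^\nu\qquad(r\ge R_1). \tag{7}$$
It also gives $0<\varphi(R_1)\to0$ as $l\to\infty$.

*Step 4: conclusion.* Set
$$H=c_\nu r^{-\alpha}\big(J_\nu(r)P+J_{\nu+1}(r)P^*\big)\in\mathcal W .$$
As $l\to\infty$, $H\to0$ locally uniformly in $B_R$, and hence in $C^1(\overline B_{R_0})$. At $\omega=e_d$ we have $P>0$ and $P^*=0$. This gives (i).

For (ii), write
$$r^\kappa(H+v)=c_\nu a\,(G_0+e),\qquad G_0(r,\omega)=G(\varphi(r),\omega),\qquad e=\frac{r^\kappa v}{c_\nu a}.$$
By (5) and (6), $|G_0|+|\nabla G_0|\ge l^{-C}$ on $\mathcal C$. By (4) and the smallness of $\varphi(R_1)$, we have $|G_0|+|\nabla_\omega G_0|\ge\frac12$ on $\partial\mathcal C$. By (6) and (7),
$$\|e\|_{C^1(\mathcal C)}\le CA\,\nu^{3/2}(R/R_1)^\nu,$$
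which is exponentially small. For large $l$, the functions $G_t=G_0+te$, $0\le t\le1$, therefore satisfy both lower bounds up to a factor $2$. In particular their zeros are regular.

A partition of unity now gives a bounded smooth vector field $V_t$ on $\mathcal C$, tangent to $\partial\mathcal C$, with $V_tG_t=-e$ on $\{G_t=0\}$. Its flow exists for $0\le t\le1$, moves points a bounded distance, and carries $\{\pm G_0>0\}$ onto $\{\pm G_1>0\}$. Step 2 completes the proof. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

For $d=2$, apply Lemma 5 with $E=K$ to a cutoff of $\psi$. Then apply Proposition 4 with $\mu=\delta^2$, and set $u=\delta U$.

Let $d\ge3$. We make the solution positive on a connected set so dense that no nodal domain fits in the gaps.

*Step 1: the dense set.* Choose $R_0\ge1$ with $K\subset B_{R_0}$. Let $\rho>0$ be small, and put $R_1=R_0+\rho$. In each closed cube of the grid $\rho\mathbb Z^d$ that is contained in $B_{R_0}\setminus K$, place the concentric closed ball of radius $\rho/4$. The part of $B_{R_1}\setminus K$ not covered by these cubes has volume $O(\rho)$.

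Suppose that $\phi\in H^1(\mathbb R^d)$ vanishes on the small balls and outside $B_{R_1}\setminus K$. Apply Poincaré's inequality on each cube, and the Hölder and Sobolev inequalities on the uncovered part. This gives
$$\int\phi^2\le C(\rho^2+\rho^{2/d})\int|\nabla\phi|^2\le\tfrac12\int|\nabla\phi|^2, \tag{8}$$
once $\rho<1$ is fixed small enough.

Take $\partial K$, the small balls and the segment $\{re_d:R_0\le r\le R_1\}$. Join them by finitely many smooth arcs in $\overline B_{R_0}\setminus\operatorname{int}K$ to form a connected compact set $S$. Removing disjoint closed balls from a connected open set does not disconnect it. Since $d\ge3$, neither does removing arcs. So $E=K\cup S$ has connected complement.

*Step 2: the solution.* Choose $h\in C_c^\infty$ that is positive on $S$, equals $\psi$ near $K$, and equals $\cos(x_1-c_1)$ near each small ball, where $c$ is the centre of that ball. Then $Lh=0$ almost everywhere on $E$. By Lemma 5 there is $w_1\in\mathcal W$ with
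$$\|w_1-\psi\|_{C^1(K)}<\epsilon,\qquad w_1>0\ \text{ on }S. \tag{9}$$

Apply Proposition 9 with $A=\|r^\kappa w_1\|_{C^1(\mathcal C)}+2$. By (i), we can choose $H$ so that $w_1+H$ still satisfies (9).

The elements of $\mathcal W$ of degrees $0$ and $1$ span a finite-dimensional space with no common zero. By the parametric Sard theorem, this space contains an arbitrarily small $w_2$ such that $w=w_1+H+w_2$ has only regular zeros. Choose $w_2$ so that $w$ satisfies (9) and $\|r^\kappa w_2\|_{C^1(\mathcal C)}<1$.

Let $U$ be given by Proposition 4 for this $w$, with $\mu=\delta^2$ small. Then $U$ satisfies (9), and its zeros in $\overline B_{R_1}$ are regular. Moreover $\|r^\kappa(U-H)\|_{C^1(\mathcal C)}\le A$, so Proposition 9(ii) applies to $U$. In particular, all zeros of $U$ are regular. Put $u=\delta U$.

*Step 3: the nodal domains.* Let $\Omega_\pm$ be the nodal domain containing $\{|x|\ge R_1,\ \pm U>0\}$. Since $S$ is connected and reaches $|x|=R_1$, we have $S\subset\Omega_+$.

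Any other nodal domain $\Omega$ lies in $B_{R_1}$ and misses $S\supset\partial K$. If $\Omega\not\subset K$, then $\Omega\subset B_{R_1}\setminus(K\cup S)$, and (8) applies to $\phi=U\mathbf 1_\Omega$. But the equation gives
$$\int|\nabla\phi|^2=\int\phi^2-\mu\int\phi^4\le\int\phi^2,$$
a contradiction. So $\Omega_\pm$ are the only nodal domains that meet $\mathbb R^d\setminus K$.

The hypersurface $\Gamma=U^{-1}(0)\setminus K$ is closed, because $U>0$ on $\partial K$. It is unbounded, because $U$ takes both signs outside every ball. Each of its components has $\Omega_+$ on one side and $\Omega_-$ on the other.

If $\Gamma$ had two components, paths in $\Omega_+$ and $\Omega_-$ would give a loop meeting one of them exactly once, transversally. This is impossible, since a connected, properly embedded hypersurface separates $\mathbb R^d$. Hence $\Gamma$ is connected. ∎

### Proof of Theorem 1

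Apply Proposition 6 to $\Sigma$ and a larger concentric ball, obtaining $\psi$ and $\Phi$. Let $K=\Phi(B)$. The zeros of $\psi$ in $K$ are regular and form $\Phi(\Sigma)$. After a change of sign, $\psi>0$ on the connected set $\partial K$.

Apply Theorem 3 with $\epsilon$ small. The isotopy principle applies in $\operatorname{int}K$ to the linear homotopy from $\psi$ to $u/\delta$. Composing the resulting diffeomorphism with $\Phi$ gives (b). Statements (a) and (c) then follow from Theorem 3. ∎

### Proof of Theorem 2

We use the local solution of [1]. By Whitney approximation, an arbitrarily $C^k$-small deformation makes $\Sigma$ real analytic. Dilate by $\lambda$ so that the enclosed domain $\Omega$ has first Dirichlet eigenvalue $1$. The factor $\lambda$ stays in a fixed compact subset of $(0,\infty)$, so the deformation remains small after dilation.

Let $\psi$ be the first eigenfunction, chosen negative in $\Omega$. It extends analytically across $\partial\Omega$. By Hopf's lemma, its zeros on $\partial\Omega$ are regular and it is positive just outside. Apply Theorem 3 to a small closed tubular thickening $K$ of $\overline\Omega$.

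Since $L(u/\delta-\psi)=\delta^2(u/\delta)^3$, interior estimates make $u/\delta-\psi$ as small as we wish in $C^{k+1}$ near $\partial\Omega$. The zeros of $u$ in $K$ therefore form the image of $\partial\Omega$ under a diffeomorphism $C^k$-close to the identity. The remaining assertions are those of Theorem 3. ∎

## 7. Optimality

**The decay exponent.** Suppose that a solution satisfies $u=O(|x|^{-\kappa-\eta})$ for some $\eta>0$. Then $\nabla u$ obeys the same bound, and $Lu=Vu$ with $V=u^2=O(|x|^{-1-2\eta})$. For such potentials, Kato's theorem [13] says that $r^{\eta}\int_{|x|=r}(u^2+u_r^2)$ cannot tend to zero unless $u$ vanishes near infinity. Hence $u\equiv0$ by analyticity.

**The extra component.** For $d\ge2$, no bounded solution of (AC) has a nonempty compact zero set. This is known (compare [14]), and we include a short proof.

Suppose that $u$ is such a solution. Then $|u|<1$ by the maximum principle, and we may assume that $u>0$ outside a ball. Let $\phi_R$ be the first Dirichlet eigenfunction of a large ball $B_R$, with maximum $1$ and eigenvalue $\lambda_R$. The functions $t\phi_R$, for $0\le t\le\sqrt{1-\lambda_R}$, are subsolutions. Increasing $t$ and using the strong maximum principle gives $u(x)\ge\sqrt{1-\lambda_R}$ whenever $u>0$ on $\overline B_R(x)$. So $u\to1$ at infinity.

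Thus $E=\{u\le1/\sqrt3\}$ is compact and nonempty. Choose $t\in\mathbb R$ so that the solution $g=\tanh((x_1-t)/\sqrt2)$ satisfies $\max_E(g-u)=0$. If $g-u$ had a positive supremum, it would be attained outside $E$. This is impossible, because $s-s^3$ is strictly decreasing for $s\ge1/\sqrt3$. So $g\le u$, with equality somewhere. The strong maximum principle gives $u=g$, a contradiction.

Therefore, when $d\ge3$ and $\Sigma$ has $N$ components, the $N+1$ nodal components in Theorem 1 are the fewest possible.
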